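# Splitting Proofs and the First False Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the theorem of Gleiss, Kovács and Suda that a local refutation in any sound first-order calculus yields an interpolant of linear size. We prove it by evaluating their formula directly. In a model of one of the two axiom sets, we take the first false line among those that belong to the corresponding part of the refutation or to the boundary between the parts. This line must come from the other part, and it determines the truth value of the formula. One paragraph thus gives both required entailments, for every splitting and every topological ordering, without subderivations or auxiliary interpolants.

## 1 Introduction

Craig interpolants have been a standard tool of verification since McMillan used them in model checking [10]. In first-order theories, they are often extracted from *local* refutations, in which no inference mixes the private symbols of the two input formulas [6, 7]. Gleiss, Kovács and Suda [5] showed that this can be done in linear size, whatever sound calculus produced the refutation. They divide the inferences into two parts and nest the formulas on the boundary, using a conjunction for those derived by one part and an implication for those derived by the other.

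Their construction is short, but its correctness proof is indirect. It decomposes the refutation into maximal subderivations, verifies a formula of quadratic size built from these, and transfers the result to the linear formula through a third formula.

In this paper we verify the linear formula directly. Its truth value in a model depends only on which part derived the first false boundary formula. We show that this can never be a part whose axioms hold in the model.

**Contributions.** The theorem and the construction are those of [5]. What we add is the proof.

- We obtain both entailments for the linear formula from one symmetric argument, which uses no lemmas and only the soundness of single inferences (Theorem 5).
- We recover the full interpolation result of [5] (Corollary 8), including its statement about the quadratic formula (Remark 9).

Section 2 fixes notation and Section 3 gives the proof. Section 4 compares it with earlier arguments and credits the ideas it borrows. Section 5 concludes.

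## 2 Preliminaries

**Formulas.** Formulas are closed first-order formulas, possibly with equality and the constants $\top$ and $\bot$. The size $|F|$ of a formula is the number of nodes of its syntax tree. We write $\mathcal N(\cdot)$ for the set of non-logical symbols of a formula or set of formulas. An arbitrary theory $\mathcal T$ is fixed throughout. All models are models of $\mathcal T$, and $\vDash$ is entailment relative to $\mathcal T$.

**Refutations.** It is convenient to write refutations as lists.

**Definition 1.** A *refutation* $P$ from a set of axioms $\mathcal C$ is a finite sequence of formula occurrences, called *lines*, of which the last is $\bot$. Each line is the conclusion of one *inference*. Either the line is an *axiom*, which has no premises and belongs to $\mathcal C$, or it is entailed by its *premises*, which are zero or more earlier lines. The size $|P|$ is the sum of the sizes of the lines.

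A line may be used as a premise any number of times. In [5], a refutation is an acyclic hypergraph over a sound inference system. Listing its vertices in any topological ordering gives a refutation in our sense, so our results cover all such hypergraphs and all such orderings.

**Interpolation.** Fix formulas $A$ and $B$. An *interpolant* for $A,B$ is a formula $I$ with
$$A\vDash I,\qquad I\vDash B,\qquad \mathcal N(I)\subseteq\mathcal N(A)\cap\mathcal N(B).$$

**Normal forms.** A prover refutes $\mathcal C_{\mathcal A}\cup\mathcal C_{\mathcal B}$, where the axiom sets $\mathcal C_{\mathcal A}$ and $\mathcal C_{\mathcal B}$ are normal forms of $A$ and $\neg B$. As in [5], we assume the following.

- **(N1)** $\mathcal N(\mathcal C_{\mathcal A})\cap\mathcal N(\mathcal C_{\mathcal B})=\mathcal N(A)\cap\mathcal N(B)$.
- **(N2)** Every model of $A$ can be turned into a model of $\mathcal C_{\mathcal A}$ without changing its domain or its interpretation of $\mathcal N(A)$. The same holds for $\neg B$ and $\mathcal C_{\mathcal B}$.

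These conditions accommodate Skolemisation and subformula naming. They hold trivially for $\mathcal C_{\mathcal A}=\{A\}$ and $\mathcal C_{\mathcal B}=\{\neg B\}$, and are not needed until Section 3.3.

## 3 Interpolants from the First False Line

Following [5], we treat the entailments first and the condition on symbols afterwards. Throughout, $P$ is a refutation from $\mathcal C_{\mathcal A}\cup\mathcal C_{\mathcal B}$.

**Definition 2.** A formula $I$ is an *intermediant* if $\mathcal C_{\mathcal A}\vDash I$ and $\mathcal C_{\mathcal B},I\vDash\bot$. In other words, $I$ is true in all models of $\mathcal C_{\mathcal A}$ and false in all models of $\mathcal C_{\mathcal B}$.

### 3.1 Splittings and their boundaries

**Definition 3.** A *splitting function* on $P$ assigns each line to one of two *parts*, $\mathcal A$ or $\mathcal B$, so that every axiom assigned to part $X$ belongs to $\mathcal C_X$. Lines assigned to $X$ are called *$X$-lines*. A *boundary line* is a line that is a premise of a line of the other part, or is the last line of $P$.

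In particular, every premise of an $X$-line is an $X$-line or a boundary line.

**Definition 4.** Let $F_1,\dots,F_n$ be the boundary lines in their order in $P$. Put $I_{n+1}=\top$ and, for $i=n,\dots,1$,
$$
I_i=\begin{cases}
F_i\land I_{i+1} & \text{if $F_i$ is an $\mathcal A$-line,}\\
F_i\rightarrow I_{i+1} & \text{if $F_i$ is a $\mathcal B$-line.}
\end{cases}
$$
The *linear splitting formula* is $I=I_1$.

Each boundary line contributes one copy of itself and one connective, so
$$|I|\le 2|P|+1. \tag{1}$$

This is the formula of [5], with one cosmetic difference. When the last line is a $\mathcal B$-line, our formula ends in $\bot\rightarrow\top$ and theirs ends in the equivalent $\top$. Everything below therefore holds for both versions.

### 3.2 Evaluating the linear splitting formula

**Theorem 5.** For every refutation $P$ and every splitting function on $P$, the linear splitting formula $I$ is an intermediant.

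**Proof.** Let $X\in\{\mathcal A,\mathcal B\}$ and let $\mathcal M$ be a model of $\mathcal C_X$. Among the lines that are $X$-lines or boundary lines, let $F$ be the first that is false in $\mathcal M$. It exists because the last line, $\bot$, is a boundary line.

If $F$ were an $X$-line, it would either belong to $\mathcal C_X$ or follow from its premises, which are earlier $X$-lines or boundary lines and hence true. In both cases $F$ would be true. So $F$ is a boundary line $F_k$ of the other part, and $F_1,\dots,F_{k-1}$ are true.

Since $\top\land G$ and $\top\rightarrow G$ are both equivalent to $G$, the formulas $I$ and $I_k$ have the same value in $\mathcal M$. If $X=\mathcal A$, then $I_k$ is $F_k\rightarrow I_{k+1}$, which is true. If $X=\mathcal B$, then $I_k$ is $F_k\land I_{k+1}$, which is false. ∎

The next example shows why the proof ignores the non-boundary lines of the other part.

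**Example 6.** Let $\mathcal C_{\mathcal A}=\{p\to a,\ a\to q\}$ and $\mathcal C_{\mathcal B}=\{b,\ b\to p,\ \neg q\}$.

| Line | Formula | Inference | Part | Boundary |
|---|---|---|---|---|
| 1 | $b$ | axiom | $\mathcal B$ | |
| 2 | $b\to p$ | axiom | $\mathcal B$ | |
| 3 | $p$ | from 1, 2 | $\mathcal B$ | $F_1$ |
| 4 | $p\to a$ | axiom | $\mathcal A$ | |
| 5 | $a$ | from 3, 4 | $\mathcal A$ | |
| 6 | $a\to q$ | axiom | $\mathcal A$ | |
| 7 | $q$ | from 5, 6 | $\mathcal A$ | $F_2$ |
| 8 | $\neg q$ | axiom | $\mathcal B$ | |
| 9 | $\bot$ | from 7, 8 | $\mathcal B$ | $F_3$ |

Here $I$ is $p\to(q\land(\bot\to\top))$. Consider the model of $\mathcal C_{\mathcal B}$ in which only $b$ and $p$ are true. The first false line of the whole refutation is line 4, which does not occur in $I$. The proof skips lines 4–6 and selects line 7, which makes $I$ false.

### 3.3 From intermediants to interpolants

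It remains to control the symbols of the boundary lines. This is the purpose of locality [6].

**Definition 7.** An inference is *over $X$* if all non-logical symbols of its premises and conclusion lie in $\mathcal N(\mathcal C_X)$. A refutation is *local* if each of its inferences is over $\mathcal A$ or over $\mathcal B$. A splitting function is *local* if, for both parts $X$, the inference of every $X$-line is over $X$.

Every local refutation has a local splitting function. We assign each axiom to a part whose axiom set contains it, and each other line to any part that its inference is over.

In [5], a local splitting function must assign an inference to $X$ whenever it contains a symbol private to $\mathcal C_X$. This is the same condition as ours, since every symbol of a local refutation occurs in at least one of the two axiom sets.

**Corollary 8.** For every local refutation $P$ and every local splitting function on $P$, the linear splitting formula $I$ is an interpolant for $A,B$ of size at most $2|P|+1$.

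**Proof.** A boundary line other than the last is the conclusion of an inference of one part and a premise of an inference of the other. Its symbols therefore lie in $\mathcal N(\mathcal C_{\mathcal A})\cap\mathcal N(\mathcal C_{\mathcal B})$. The last line has no non-logical symbols, so (N1) gives $\mathcal N(I)\subseteq\mathcal N(A)\cap\mathcal N(B)$.

Consequently, the changes of model in (N2) do not affect the value of $I$. By Theorem 5, $I$ is then true in all models of $A$ and false in all models of $\neg B$. The size bound is (1). ∎

This completes the proof of the main result. Gleiss, Kovács and Suda also establish the correctness of their quadratic formula. We did not need it, but it follows in the same way.

**Remark 9.** For an $\mathcal A$-line $F$, let $\operatorname{Dep}(F)$ be the set of $\mathcal B$-lines reachable from $F$ by repeatedly passing from an $\mathcal A$-line to one of its premises. These are boundary lines that precede $F$. The *simple splitting formula* of [5] is
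$$J=\bigwedge_{F\text{ a boundary $\mathcal A$-line}}\Bigl(\bigl(\textstyle\bigwedge\operatorname{Dep}(F)\bigr)\rightarrow F\Bigr).$$

In a model of $\mathcal C_{\mathcal B}$, the line $F_k$ found in the proof of Theorem 5 is a false boundary $\mathcal A$-line, and all earlier boundary lines are true. Its conjunct is false, and so is $J$.

In a model of $\mathcal C_{\mathcal A}$, every false $\mathcal A$-line has a false premise. Following false premises from a false $\mathcal A$-line $F$ thus ends at a false member of $\operatorname{Dep}(F)$. Hence every conjunct is true.

So $J$ is an intermediant. It is built from boundary lines, so for a local splitting function it is an interpolant, exactly as in Corollary 8.

## 4 Discussion and Related Work

The closest work is the original proof [5, Section 3], which reaches Theorem 5 in five steps.

1. Proofs are generalised to derivations with open premises, and a soundness lemma is stated for these.
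2. Maximal subderivations are defined recursively, and an entailment is recorded for each of them.
3. The formula $J$ is shown to be an intermediant, using an induction along the boundary.
4. A second induction shows that $I$ is equivalent to a conjunction of implications $I'$.
5. One entailment for $I'$ follows from $J\vDash I'$. The other is obtained by running the induction of step 3 again with larger sets of dependencies.

Our proof replaces these steps by the choice of one first false line. It needs no open derivations, subderivations or dependency sets, and neither $J$ nor $I'$. It also treats the two entailments at once. This is possible because we count the last line as a boundary line for either part, whereas [5] does so only for $\mathcal A$.

Earlier extraction procedures for local proofs are due to Jhala and McMillan [6], who reduce to propositional interpolation, and to Kovács and Voronkov [7], who recurse over maximal subderivations. According to the analysis in [5, Section 5], both are quadratic in the worst case. Fuchs, Goel, Grundy, Krstić and Tinelli [4] view interpolation as a game in which two provers exchange formulas in the common signature. They obtain runs of the game by cutting a local refutation into subproofs. Boundary lines play the role of their exchanged formulas.

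The ingredients of our argument are familiar from other settings. A formula whose value is settled by the first of a sequence of tests to fire is a *decision list* in the sense of Rivest [12]. Following false lines through a refutation underlies Krajíček's semantic approach to feasible interpolation [8]. The nearest technique is strategy extraction for quantified Boolean formulas. There, nested formulas or decision lists are built from selected proof lines and verified by examining the lines in order under a fixed assignment [1, 2, 11]. A connection between strategy extraction and interpolation is developed in [3], and one in the converse direction in [9].

We claim none of these ideas. Our observation is that they apply directly to the formula of [5], once the first false line is sought among the lines of one part together with the boundary. We are not aware of an earlier proof of the theorem along these lines.

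## 5 Conclusion

We gave a direct proof that local refutations in any sound calculus, over any theory, yield interpolants of linear size. The linear splitting formula records which part derived the first false boundary line, and a part whose axioms are true cannot have derived it. Since the formula is that of [5], the methods given there for choosing a good splitting function apply unchanged.
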